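\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\wt}{wt}

\title{An asymptotically sharp degree bound for inverses of monomial Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the inverse of a monomial Cremona transformation of $\pp^n$ of degree $d\geq 3$ has degree at most $d(d-1)^{n-1}/(d-2)$. This differs from an estimate suggested by Johnson essentially by the factor $d/(d-1)$. For every $n\geq 4$ the factor is needed: our bound is attained up to $o(d^{n-2})$ along a sequence of degrees.
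\end{abstract}

\section{Introduction}
A basic question about a birational self-map of projective space is how complicated its inverse can be. If the map has degree $d$ and its inverse has degree $d'$, two facts are classical:
\begin{enumerate}[(I)]
\item In $\pp^2$ one always has $d'=d$.
\item In $\pp^n$ one always has $d'\leq d^{n-1}$.
\end{enumerate}
This paper concerns the counterpart of (II) for {\em monomial} Cremona transformations, whose components are monomials. Such a map is the same thing as an ordered unimodular simplex which lies in the $d$-th dilate of the standard simplex and meets all of its facets. Its inverse is again monomial (\cite{GP,SV}). We write $D(n,d)$ for the largest degree of the inverse of a monomial Cremona transformation of $\pp^n$ of degree $d$.

Johnson \cite{Jo} showed that the inverse of $(x_0^d:x_0^{d-1}x_1:\dotsb:x_{n-1}^{d-1}x_n)$ has degree
$$J(n,d):=1+(d-1)+\dotsb+(d-1)^{n-1},$$
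which equals $((d-1)^n-1)/(d-2)$ for $d\geq 3$. On the basis of computer searches, which were exhaustive for $n=4$ and $d\leq 5$, he suggested that $D(n,d)=J(n,d)$. This holds for $d=2$ by work of Costa and Simis \cite{CS}, and for $n=3$ by a theorem of Fassarella and Medeiros \cite{FM}. For general $n$ and $d$, Debarre and Lass \cite{DL} obtained a weaker upper bound from the dimension of the indeterminacy locus. We show that Johnson's estimate is always close to the truth:

\begin{theor}
For all $n\geq 2$ and $d\geq 3$,
$$D(n,d)\leq \frac{d\,(d-1)^{n-1}}{d-2}.$$
\end{theor}

In particular, for fixed $d\geq 3$ the number $D(n,d)$ has order of magnitude $(d-1)^n$, so (II) is too large by an exponential factor.

If instead $n$ is fixed and $d$ grows, then $J(n,d)=d^{n-1}-(n-2)d^{n-2}+O(d^{n-3})$, whereas our bound is $d^{n-1}-(n-3)d^{n-2}+O(d^{n-3})$. From dimension four on, the latter expansion is the optimal one:

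\begin{theor}
For every $n\geq 4$,
$$\limsup_{d\to\infty}\frac{D(n,d)-d^{n-1}}{d^{n-2}}=-(n-3).$$
\end{theor}

Thus for $n\geq 4$ and $\gamma<1$, the inequality $D(n,d)\leq (1+\gamma/d)J(n,d)$ fails for infinitely many $d$. Johnson's estimate is the case $\gamma=0$.

Section \ref{sec:matrices} translates the problem into one about integer matrices. Section \ref{sec:leaky} contains the main tool, an inequality for weighted counts of maps from the rows of a matrix to its columns. We deduce the upper bound in Section \ref{sec:upper}. In Section \ref{sec:construct} we construct a family of unimodular simplices, and in Section \ref{sec:sharp} we use it to prove the second theorem. Only exponents enter the arguments, so the ground field is arbitrary.

\section{Exponent matrices}\label{sec:matrices}
\subsection{Monomial maps and their inverses}
Throughout, $d\geq 3$ is an integer and $q:=d-1$. Vectors are written as rows, and $e_0,\dotsc,e_n$ is the standard basis of $\zz^{n+1}$. The $j$-th coordinate of a vector $v$ is $v(j)$, and for a set $S$ of indices we put $v(S):=\sum_{j\in S}v(j)$. We will use the following observation twice:
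\begin{equation}\label{eq:half}
\text{if $\sum_j v(j)=0$, then $|v(S)|\leq\frac12\sum_j|v(j)|$ for every $S$.}
\end{equation}

A {\em $d$-matrix} is a matrix of non-negative integers in which every row has sum $d$. A monomial map $(m_0:\dotsb:m_n)$ of $\pp^n$ of degree $d$ is given by monomials of degree $d$ without a common factor. Its {\em exponent matrix} is the square $d$-matrix $A$ whose $j$-th row is the exponent vector of $m_j$. The absence of a common factor means that every column of $A$ contains a zero. We need the following known facts (see \cite{GP}, \cite{SV} and \cite[Section 2]{Jo}).

\begin{prop}\label{prop:known}
A monomial map of degree $d$ with exponent matrix $A$ is birational if and only if $\det A=\pm d$. In this case its inverse is a monomial map.
\end{prop}

For the rest of this section, $A$ is the exponent matrix of a monomial Cremona transformation of degree $d$. We let $d'$ be the degree of the inverse, and $P_0,\dotsc,P_n$ the rows of the exponent matrix of the inverse. So the $P_i$ are non-negative integer vectors with coordinate sum $d'$, and for each $j$ there is an $i$ with $P_i(j)=0$. Composing the two maps gives $x_y/x_z=\prod_j m_j^{P_y(j)-P_z(j)}$ for all indices $y,z$. In terms of exponents,
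\begin{equation}\label{eq:inverse}
(P_y-P_z)A=e_y-e_z.
\end{equation}

\subsection{Merging columns}
For a set $I$ of columns, let $A_I$ be the $d$-matrix obtained from $A$ by replacing the columns in $I$ by a single column, their sum. Superscripts denote deleted rows; for instance, $M^{j,l}$ is the matrix $M$ without its rows $j$ and $l$.

\begin{lem}\label{lem:minors}
Let $y\neq z$, and put $v=P_y-P_z$.
\begin{enumerate}[a)]
\item For every $j$ we have $|v(j)|=\frac1d|\det A_{\{y,z\}}^{j}|$.
\item Let $i\notin\{y,z\}$, and put $w=P_i-P_z$. For all $j\neq l$ we have
$$|v(l)w(j)-v(j)w(l)|=\tfrac1d\,|\det A_{\{i,y,z\}}^{j,l}|.$$
\end{enumerate}
\end{lem}
\begin{proof}
We use Jacobi's identity: if $C$ is invertible, the minor of $C^{-1}$ with row set $I$ and column set $I'$ is $\pm1/\det C$ times the minor of $C$ obtained by deleting the rows in $I'$ and the columns in $I$.

For b), let $C=AT$ be the result of adding columns $y$ and $i$ of $A$ to column $z$. Then $\det C=\pm d$. Rows $y$ and $i$ of $T^{-1}$ are $e_y-e_z$ and $e_i-e_z$. By \eqref{eq:inverse}, rows $y$ and $i$ of $C^{-1}=T^{-1}A^{-1}$ are therefore $v$ and $w$. Deleting columns $y$ and $i$ from $C$ leaves $A_{\{i,y,z\}}$, so Jacobi's identity gives b). For a), add only column $y$ to column $z$ and argue in the same way.
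\end{proof}

\subsection{Leaky sets of columns}
A row of a matrix is {\em supported} in a set $S$ of columns if its entries outside $S$ are zero.

\begin{dfn}
A set $L$ of columns of a $d$-matrix is {\em leaky} if, for every non-empty $S\subseteq L$, fewer than $|S|$ rows are supported in $S$.
\end{dfn}

Subsets of a leaky set are leaky. A leaky set remains leaky if we delete rows, or if we merge columns lying outside it. The next lemma exploits the fact that $d^2$ does not divide $\det A$, which is also the hypothesis of \cite[Theorem 1]{DL}.

\begin{lem}\label{lem:closed}
The matrix $A$ has a leaky set consisting of all columns but one. Consequently, if $I$ is a proper non-empty set of columns, then $A_I$ has a leaky set consisting of all columns but two.
\end{lem}
\begin{proof}
Let $\rho(S)$ be the number of rows of $A$ supported in $S$. Since the rows are linearly independent, $\rho(S)\leq|S|$. Call $S$ {\em closed} if equality holds. From
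$$\rho(S\cup S')+\rho(S\cap S')\geq\rho(S)+\rho(S')$$
we see that the intersection of two closed sets is closed.

Suppose that $S$ and $S'$ are disjoint, non-empty and closed. After permuting rows and columns, $A$ is block triangular, and the diagonal blocks belonging to $S$ and $S'$ are square $d$-matrices. The determinant of a square $d$-matrix is divisible by $d$, as one sees by adding all other columns to the first. Hence $d^2$ divides $\det A=\pm d$, a contradiction.

The set of all columns is closed, so there is a minimal non-empty closed set $S_0$. It meets every non-empty closed set, and by minimality it is contained in each of them. Choose $i_0\in S_0$. Then the columns other than $i_0$ form a leaky set.

In $A_I$, the columns of $A$ outside $I\cup\{i_0\}$ form a leaky set which omits at most two columns. Passing to a subset if necessary gives the last claim.
\end{proof}

\section{A weighted count of coverings}\label{sec:leaky}
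Let $M=(M_{j,c})$ be a $d$-matrix. The {\em weight} of a map $\varphi$ from the rows of $M$ to its columns is $\wt(\varphi):=\prod_jM_{j,\varphi(j)}$. We say that $\varphi$ {\em covers} a set $L$ of columns if its image contains $L$. Put
$$t:=\frac{d-2}{d-1},\qquad W(M,L):=\sum_{\text{$\varphi$ covers $L$}}t^{\,|\varphi^{-1}(L)|-|L|}\wt(\varphi).$$
Thus each superfluous row sent to $L$ costs a factor $t$. The value of $t$ is chosen so that $qt+1=q$.

\begin{prop}\label{prop:W}
Let $L$ be a leaky set of $k$ columns in a $d$-matrix $M$ with $k+s$ rows. Then $W(M,L)\leq d^sq^k$.
\end{prop}
\begin{proof}
We use induction on the number of rows. If $s<0$, no map covers $L$ and $W(M,L)=0$. If $k=0$, then $W(M,L)=d^s$. So assume that $k\geq1$ and $s\geq0$.

Fewer than $k$ rows are supported in $L$, so we can choose a row which is not. Let $\alpha_c$, for $c\in L$, be its entries in $L$, and let $\delta\geq1$ be the sum of its other entries. Then $\sum_{c\in L}\alpha_c=d-\delta$. Let $M'$ be $M$ without this row, and put $W'=W(M',L)$.

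For $c\in L$ and $p\geq0$, let $W_c(p)$ be the part of the sum $W(M',L\smallsetminus\{c\})$ coming from maps which send exactly $p$ rows to $c$. By the induction hypothesis,
\begin{equation}\label{eq:ind}
W'\leq d^{s-1}q^k\qquad\text{and}\qquad\sum_{p\geq0}W_c(p)\leq d^sq^{k-1}.
\end{equation}
Sorting the maps in $W(M,L)$ according to the image of the chosen row gives
$$W(M,L)=\delta W'+\sum_{c\in L}\alpha_cV_c,\qquad\text{where}\quad V_c:=\sum_{p\geq0}t^pW_c(p).$$
For every $c\in L$ we also have $W'=\sum_{p\geq1}t^{p-1}W_c(p)$. Since $qt+1=q$ and $0<t<1$, it follows that
$$qV_c+W'=qW_c(0)+\sum_{p\geq1}q\,t^{p-1}W_c(p)\leq q\sum_{p\geq0}W_c(p)\leq d^sq^k.$$
Hence
$$W(M,L)\leq\delta W'+\frac{d-\delta}{q}\,(d^sq^k-W')=\frac{\delta-1}{q}\,dW'+\frac{d-\delta}{q}\,d^sq^k.$$
The two fractions on the right are non-negative and have sum $1$, and $dW'\leq d^sq^k$ by \eqref{eq:ind}. This completes the induction.
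\end{proof}

\begin{remark}
For $s=0$ the proposition bounds a permanent by $q^k$. That case is close to a theorem of Donald, Elwin, Hager and Salamon \cite{DEHS}, by which a fully indecomposable non-negative integer matrix with row sums $r_j$ has permanent at most $1+\prod_j(r_j-1)$. We need $s=3$, and it is the weight $t$ that keeps the bound free of factors growing with $k$.
\end{remark}

From now on we write
$$U_m:=\frac{d\,q^{m-1}}{d-2}.$$

\begin{cor}\label{cor:minors}
Let $M$ be a $d$-matrix with $m+1$ rows and $m\geq2$ columns, which has a leaky set of $m-2$ columns. Then
$$\frac1{2d}\sum_j|\det M^j|\leq U_m.$$
\end{cor}
\begin{proof}
Let $L$ be the leaky set, and let $Z$ be the total weight of the surjections from the rows onto the columns. A surjection covers $L$ and sends at most $|L|+1$ rows to $L$. Proposition \ref{prop:W}, with $s=3$, therefore gives $tZ\leq d^3q^{m-2}$. In other words, $Z\leq d^2U_m$.

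Since row $j$ has sum $d$, the number $d\per M^j$ is the total weight of the maps which are bijective on the rows other than $j$. These maps are surjective, and each surjection is counted for exactly two values of $j$. Thus
$$d\sum_j|\det M^j|\leq d\sum_j\per M^j=2Z\leq2d^2U_m.\qedhere$$
\end{proof}

\section{The upper bound}\label{sec:upper}
Let $n\geq3$, and let $A$, $d'$ and $P_0,\dotsc,P_n$ be as in Section \ref{sec:matrices}. We compare $d'$ with the positive integer
$$H:=\max\bigl(P_y(S)-P_z(S)\bigr),$$
where the maximum is over all indices $y,z$ and all subsets $S\subseteq\{0,\dotsc,n\}$.

\begin{lem}\label{lem:H}
We have $H\leq U_n$ and $d'\leq nH$.
\end{lem}
\begin{proof}
Let $y\neq z$. By Lemma \ref{lem:closed}, Corollary \ref{cor:minors} applies to $A_{\{y,z\}}$ with $m=n$. Together with \eqref{eq:half} and Lemma \ref{lem:minors}a), it shows that $P_y(S)-P_z(S)\leq U_n$ for all $S$.

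For every $j$ some $P_i(j)$ is zero. Taking $S=\{j\}$, we see that all coordinates of all the $P_i$ are at most $H$. A row $P_i$ with a zero coordinate thus has sum $d'\leq nH$.
\end{proof}

Fix $y,z,S$ attaining the maximum $H$, and put $\varepsilon_j:=\min(P_y(j),P_z(j))$. These are the exponents of the greatest common divisor of two components of the inverse map.

\begin{lem}\label{lem:eps}
We have $d'=H+\sum_j\varepsilon_j$, and $H\varepsilon_j\leq U_{n-1}$ for every $j$.
\end{lem}
\begin{proof}
Put $v=P_y-P_z$. As $v(S)$ is maximal, $v(j)\geq0$ for $j\in S$ and $v(j)\leq0$ for $j\notin S$. Hence $d'=\sum_jP_y(j)=v(S)+\sum_j\varepsilon_j$, which is the first claim.

For the second, fix $j$ with $\varepsilon_j>0$. The maximum $H$ is also attained if we interchange $y$ and $z$ and replace $S$ by its complement. We may therefore assume that $j\in S$, so that $\varepsilon_j=P_z(j)$. Choose $i$ with $P_i(j)=0$. Then $i\notin\{y,z\}$, and the vector $w=P_i-P_z$ has $w(j)=-\varepsilon_j$. Moreover $w(S)\geq0$, since otherwise $P_y(S)-P_i(S)$ would exceed $H$.

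Consider the vector $\xi=v(j)w-w(j)v$. Its coordinates have sum zero, and
$$\xi(S)=v(j)w(S)+\varepsilon_jH\geq\varepsilon_jH.$$
We have $\xi(j)=0$. For $l\neq j$, Lemma \ref{lem:minors}b) gives $|\xi(l)|=\frac1d|\det M^l|$, where $M=A^j_{\{i,y,z\}}$. The $d$-matrix $M$ has $n$ rows and $n-1$ columns, and by Lemma \ref{lem:closed} it has a leaky set of $n-3$ columns. Now \eqref{eq:half} and Corollary \ref{cor:minors} yield $\xi(S)\leq U_{n-1}$.
\end{proof}

\begin{theo}\label{theo:upper}
Let $n\geq2$ and $d\geq3$. The inverse of a monomial Cremona transformation of $\pp^n$ of degree $d$ has degree at most $U_n=d(d-1)^{n-1}/(d-2)$.
\end{theo}
\begin{proof}
For $n=2$ this follows from (I). Let $n\geq3$, and suppose that $d'>U_n$.

Since $H\leq U_n$, some $\varepsilon_j$ is positive. As it is an integer, Lemma \ref{lem:eps} gives $H\leq U_{n-1}$. On the other hand $H\geq d'/n>U_n/n$, so the same lemma gives $\varepsilon_j<nU_{n-1}/U_n=n/q$ for every $j$. Therefore
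$$d'=H+\sum_{j=0}^n\varepsilon_j<U_{n-1}+\frac{n(n+1)}{q}.$$
For $n\geq3$ we have $n(n+1)\leq3\cdot2^{n-1}\leq dq^{n-1}$. It follows that $d'<U_{n-1}+dq^{n-2}=U_n$, contrary to our assumption.
\end{proof}

Combining the theorem with Johnson's example, we obtain the growth in $n$.

\begin{cor}
For all $n\geq2$ and $d\geq3$,
$$(d-1)^n-1\leq(d-2)\,D(n,d)\leq d\,(d-1)^{n-1}.$$
In particular, $D(n,d)^{1/n}\to d-1$ as $n\to\infty$.
\end{cor}

\section{Constructing unimodular simplices}\label{sec:construct}
We now look for maps which nearly attain the bound. We place $n$ vertices of a simplex on edges of the dilated standard simplex and the last vertex on a facet, and then solve the equation $\det A=\pm d$ in integers. In dimension three, unimodular simplices with vertices on prescribed faces are found by solving such equations in \cite[Section 5]{Vi}.

Fix $n\geq4$, and set
$$r=n-2,\qquad k=2^r-1,\qquad f(x)=x^r+(k-1)x+1.$$
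Then $f(1)=k+1$ and $f(2)=3k$. For any positive multiple $\tau$ of $k(k+1)$, define
\begin{equation*}
\begin{aligned}
u&=1+(k+1)\tau,\qquad& g&=f(u)/(k+1),\qquad& c&=u+g,\\
d&=c^{r-1}+k,& B&=f(c)/g,& b&=B/k,
\end{aligned}
\end{equation*}
and
$$h=2+\sum_{i=0}^{r-2}c^i\,\frac{u^{r-1-i}-1}{k+1}.$$
As before, $q=d-1$.

\begin{lem}\label{lem:arith}
The numbers just defined are positive integers, and they have the following properties.
\begin{enumerate}[a)]
\item $B$ is odd, and $1+qc=gB$.
\item $B=2k+\sum_{i=0}^{r-1}c^iu^{r-1-i}$, and $b<d$.
\item $B=(k+1)h+\sum_{i=1}^{r-2}c^i+q-k$.
\item As $\tau\to\infty$, we have $d\to\infty$ and $B/d\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f(u)\equiv f(1)=k+1$ modulo $(k+1)\tau$, the number $g$ is an integer with $g\equiv1$ modulo $\tau$. Since $c\equiv u$ modulo $g$, and $g$ divides $f(u)$, the number $B$ is an integer. Modulo $k(k+1)$ we have $g\equiv1$ and $c\equiv2$, so $B\equiv f(2)=3k$. Thus $k$ divides $B$. Finally, $h$ is an integer because $u\equiv1$ modulo $k+1$. All the numbers are clearly positive.

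a) $B$ is odd because $3k$ is odd and $k+1$ is even. From $q=c^{r-1}+k-1$ we get $1+qc=f(c)=gB$.

b) As $g=c-u$, we have $B=\frac{f(c)-f(u)}{c-u}+(k+1)$, which is the stated formula. Using $u<c$ and $2\leq r<k$, we obtain $B\leq2k+rc^{r-1}<kd$.

c) This follows from b), the definition of $h$, and the equality $q-k=c^{r-1}-1$.

d) We have $c>g>u^r/(k+1)$ with $r\geq2$, so $u/c\to0$. Now apply b).
\end{proof}

Let $A$ be the matrix with rows $a_0,\dotsc,a_n$, where
\begin{align*}
a_0&=de_0,\\
a_i&=qe_i+e_{i+1}\qquad(1\leq i\leq r-2),\\
a_{r-1}&=(d-k)e_{r-1}+ke_r,\\
a_r&=qe_r+e_{r+1},\\
a_{r+1}&=(d-b)e_{r+1}+be_{r+2},
\end{align*}
and where the last row $a_n=a_{r+2}$ is defined by
\begin{equation}\label{eq:last}
Ba_n=e_1-e_0+ha_0+\sum_{i=1}^{r-2}c^ia_i+qa_{r-1}-ka_r+kha_{r+1}.
\end{equation}

\begin{prop}\label{prop:family}
The matrix $A$ is the exponent matrix of a monomial Cremona transformation of $\pp^n$ of degree $d$. Its last row is
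\begin{equation}\label{eq:row}
a_n=(\omega,\;g,\;gc,\dotsc,gc^{r-2},\;0,\;k\omega-h,\;h),\qquad\text{where}\quad\omega=\frac{hd-1}{B}.
\end{equation}
\end{prop}
\begin{proof}
We compute the coordinates of the right hand side of \eqref{eq:last}. Coordinate $0$ is $hd-1$. For $1\leq i\leq r-1$, coordinate $i$ is $c^{i-1}+qc^i=gBc^{i-1}$ by Lemma \ref{lem:arith}a); for $i=r-1$ this uses $d-k=c^{r-1}$. Coordinate $r$ is $qk-kq=0$. The last two coordinates are $k(h(d-b)-1)=B(k\omega-h)$ and $khb=Bh$. This proves \eqref{eq:row}. Since $b<d$, it also shows that $a_n$ is non-negative.

By Lemma \ref{lem:arith}c), the coefficients of $a_0,\dotsc,a_{r+1}$ in \eqref{eq:last} add up to $B$. Hence $a_n$ has coordinate sum $d$, and \eqref{eq:row} shows that $(k+1)\omega$ is an integer. So is $B\omega$. As $B$ is odd and $k+1=2^r$, we conclude that $\omega$ is an integer. Thus $A$ is a $d$-matrix. Each of its columns has a zero in row $0$ or in row $1$.

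By \eqref{eq:last}, replacing $a_n$ by $(e_1-e_0)/B$ does not change $\det A$. The matrix with rows $a_0,\,e_1-e_0,\,a_1,\dotsc,a_{r+1}$, in this order, is lower triangular, and the product of its diagonal entries is $dkb=dB$. Hence $\det A=\pm d$, and Proposition \ref{prop:known} applies.
\end{proof}

\section{Sharpness in dimension at least four}\label{sec:sharp}
It remains to estimate the degrees of the inverses of the maps just constructed.

\begin{lem}\label{lem:lower}
The inverse of the map in Proposition \ref{prop:family} has degree
$$d'\geq d\,(d-k)\,q^{n-3}\Bigl(1+\frac{k(q-1)}{qB}\Bigr).$$
\end{lem}
\begin{proof}
Let $v=P_{n-1}-P_n$. The matrix $A^n_{\{n-1,n\}}$ is upper triangular. Its diagonal consists of $d$, then $r-2$ entries $q$, and then $d-k$, $q$, $d$. By Lemma \ref{lem:minors}a),
$$|v(n)|=d\,(d-k)\,q^{n-3}.$$
Put $\mu_i=-v(i)/v(n)$ for $1\leq i\leq r$, and put $\mu_0=0$. By \eqref{eq:inverse}, coordinates $1,\dotsc,r$ of $vA$ vanish. In view of \eqref{eq:row}, this means that
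\begin{align*}
\mu_{i-1}+q\mu_i&=gc^{i-1}\qquad(1\leq i\leq r-2),\\
\mu_{r-2}+c^{r-1}\mu_{r-1}&=gc^{r-2},\\
k\mu_{r-1}+q\mu_r&=0.
\end{align*}
Since $gB=1+qc$, the first line gives $B\mu_i=c^i-(-q)^{-i}$ for $0\leq i\leq r-2$, by induction on $i$. The second line then gives
$$B\mu_{r-1}=q+(-q)^{2-r}c^{1-r}\geq q-1.$$
By the third line, $v(r)/v(n)=k\mu_{r-1}/q\geq k(q-1)/(qB)$. Finally, $d'\geq|v(r)+v(n)|$, because $P_{n-1}$ and $P_n$ are non-negative vectors with sum $d'$.
\end{proof}

\begin{theo}\label{theo:sharp}
For every $n\geq4$,
$$\limsup_{d\to\infty}\frac{D(n,d)-d^{n-1}}{d^{n-2}}=-(n-3).$$
\end{theo}
\begin{proof}
Since $U_n=d^{n-1}-(n-3)d^{n-2}+O(d^{n-3})$, Theorem \ref{theo:upper} shows that the upper limit is at most $-(n-3)$.

For the opposite inequality, let $\tau\to\infty$ in Section \ref{sec:construct}. The integer $k$ depends only on $n$, while $d\to\infty$ and $B/d\to1$ by Lemma \ref{lem:arith}d). Along this sequence of degrees, Lemma \ref{lem:lower} gives
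$$\frac{D(n,d)}{d^{n-1}}\geq\Bigl(1-\frac kd\Bigr)\Bigl(1-\frac1d\Bigr)^{n-3}\Bigl(1+\frac{k+o(1)}{d}\Bigr)=1-\frac{n-3+o(1)}{d}.\qedhere$$
\end{proof}

\begin{ex}
For $n=4$ the first member of our family has degree $677$. The same pattern of zeros also occurs in smaller degree. Consider
$$(m_0:\dotsb:m_4)=(x_0^{65}:x_1^{62}x_2^3:x_2^{64}x_3:x_3^{38}x_4^{27}:x_0^4x_1^{49}x_3^7x_4^5).$$
Its exponent matrix has determinant $65\,(62\cdot64\,(38\cdot5-27\cdot7)-49\cdot3\cdot27)=-65$, so the map is birational. One checks directly that
$$\frac{x_3}{x_4}=\frac{m_2^{9555}\,m_4^{257920}}{m_0^{15872}\,m_1^{203840}\,m_3^{47763}}.$$
The inverse therefore has degree at least $9555+257920$. Together with Theorem \ref{theo:upper}, this gives
$$J(4,65)=266305<267475\leq D(4,65)\leq270466.$$
\end{ex}

Our results do not determine $D(n,d)$ exactly. In particular, the construction uses a sparse sequence of degrees, and we do not know whether the upper limit in Theorem \ref{theo:sharp} is a limit. It also needs $d$ to be large compared with $n$. It would be interesting to know whether $D(n,d)=J(n,d)$ when $n$ is large compared with $d$.

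\end{document}
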